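\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\caap}{\operatorname{cap}}
\newcommand{\Caap}{\operatorname{Cap}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Contact sets and Schatten classes]{Contact sets and Schatten class composition operators on the Dirichlet space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which closed subsets of the unit circle are contact sets of symbols of compact composition operators on the Dirichlet space, and which are contact sets for the Schatten class $\cS_p$, $p>2$. We also extend the level set estimate of El-Fallah, Kellay, Shabankhah and Youssfi from $p=2$ to all $p\ge2$, and show that the extension is optimal for every possible nonempty closed contact set.
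\end{abstract}

\maketitle

\section{Introduction}

This paper is about the set on which the symbol of a compact composition operator on the Dirichlet space can touch the unit circle. We refer to \cite{CM,Z} for background, and to \cite{BEKM,EKSY,GG,LLQR1,LLQR2} for earlier work on this question.

Let $\D$ be the unit disc, $\T$ the unit circle, $dA$ the normalized area measure and $A(\D)$ the disc algebra. The Dirichlet space $\cD$ consists of the holomorphic functions $f$ on $\D$ with
$$\|f\|_\cD^2=|f(0)|^2+\int_\D|f'|^2\,dA<\infty .$$
A holomorphic map $\varphi:\D\to\D$ induces the operator $C_\varphi f=f\circ\varphi$. Its level sets are
$$E_\varphi(s)=\{\zeta\in\T:\ \liminf_{r\to1}|\varphi(r\zeta)|\ge s\},\qquad 0<s\le1,$$
and $E_\varphi(1)$ is its contact set. We write $\cS_p$ for the Schatten classes on $\cD$, and $\cS_\infty$ for the compact operators. The logarithmic capacity of $F\subset\T$ is normalized by
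$$\frac1{\caap(F)}=\inf_\mu\iint\log\frac4{|\zeta-\xi|}\,d\mu(\zeta)\,d\mu(\xi),$$
where $\mu$ runs over the probability measures with compact support in $F$.

Gallardo-Guti\'errez and Gonz\'alez \cite{GG} proved that $\caap(E_\varphi(1))=0$ if $C_\varphi\in\cS_2$. El-Fallah, Kellay, Shabankhah and Youssfi \cite[Theorems 3.4 and 3.6]{EKSY} strengthened this to
\begin{equation}\label{old}
\int_0^1\frac{\caap(E_\varphi(s))}{1-s}\log\frac1{1-s}\,ds<\infty .
\end{equation}
They showed that \eqref{old} is optimal, and that every closed set of capacity zero is the contact set of a Hilbert--Schmidt symbol. Lef\`evre, Li, Queff\'elec and Rodr\'{\i}guez-Piazza \cite{LLQR1,LLQR2} realized these sets with operators lying in all Schatten classes. This settles the contact set problem for $p\le2$. For compact operators it is known that the contact set can have positive capacity \cite{GG} and must have Hausdorff dimension zero \cite{BEKM}. To our knowledge, no description was available for any $2<p\le\infty$.

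We give one here. For a closed set $E\subset\T$ and a dyadic arc $I$ of normalized length $2^{-n}$, let
$$c_E(I)=\caap\{\zeta^{2^n}:\ \zeta\in E\cap I\}$$
be the capacity of $E\cap I$ after $I$ is blown up to the whole circle. We prove in Corollary \ref{main} that $E$ is the contact set of a symbol $\varphi$ with $C_\varphi\in\cS_p$, $2\le p<\infty$, if and only if
\begin{equation}\label{cond}
\sum_{I\text{ dyadic}}c_E(I)^{1+p/2}<\infty .
\end{equation}
For compact operators the condition is $c_E(I)\to0$ as $|I|\to0$. The symbol can always be taken in $A(\D)$. For each $p>2$, some sets of positive capacity satisfy \eqref{cond}. The characterization comes from Theorems \ref{nec} and \ref{suf}, which also extend \eqref{old} and its optimality to all $2\le p<\infty$. For $p=2$ they give back the two theorems of \cite{EKSY} quoted above.

Throughout, $q=p/2\in[1,\infty]$. \emph{When $q=\infty$, both $\ell^q$ and $\ell^{1+q}$ stand for the space $c_0$ of families tending to zero, with the supremum norm.}

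\section{Relative capacities}

We identify $x\in\mathbb R/\mathbb Z$ with $\zeta_x=e^{2\pi ix}\in\T$, and write $|x-y|$ for the distance in $\mathbb R/\mathbb Z$. Let $\cI_n$ be the set of arcs $[j2^{-n},(j+1)2^{-n})$, said to be of generation $n$, and let $\cI=\bigcup_{n\ge0}\cI_n$. The letters $I,J$ always denote members of $\cI$. The parent of $I$ is $I^-$ and its children are $I',I''$. The union of $I$ and the adjacent arcs of its generation is $3I$. The arc of $\cI_n$ containing $x$ is $I_n(x)$.

Call $(d_I)_{I\in\cI}$ admissible for $F\subset\T$ if $d\ge0$ and $\sum_{I\ni x}d_I\ge1$ for all $x\in F$. For $1<r<\infty$, the dyadic $r$-capacity is
$$\Caap_r(F)=\inf\Big\{\sum_Id_I^r:\ d\text{ is admissible for }F\Big\}.$$
The next lemma is known, see Benjamini--Peres \cite{BP} and Arcozzi--Rochberg--Sawyer--Wick \cite{ARSW}. We include the short proof.

\begin{lem}\label{comp}
{\rm(a)} $\caap(F)\lesssim\Caap_2(F)$ for all $F$, and $\caap(F)\asymp\Caap_2(F)$ for closed $F$.

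{\rm(b)} If $q<\infty$ and $I\in\cI_n$, then $\Caap_{1+q}(I)\gtrsim(n+1)^{-q}$.
\end{lem}

\begin{proof}
We have $\log(4/|\zeta_x-\zeta_y|)\asymp\#\{n:y\in3I_n(x)\}$. So the potential of a measure $\mu$ at $x$ is comparable to $\sum_{I\ni x}\mu(3I)$, and its energy is comparable to $\sum_I\mu(I)^2\asymp\sum_I\mu(3I)^2$. If $d$ is admissible for $F$ and $\mu$ is a probability measure on $F$, then $1\le\sum d_I\mu(I)$. The Cauchy--Schwarz inequality gives the first assertion.

If $F$ is a finite union of nondegenerate closed arcs, the potential of its equilibrium measure $\mu$ equals $1/\caap(F)$ everywhere on $F$. Hence $d_I=C\caap(F)\mu(3I)$ is admissible, and $\sum d_I^2\lesssim\caap(F)$. Every closed set is a decreasing limit of such sets, and (a) follows.

If $d$ is admissible for $I\in\cI_n$, averaging over $I$ and H\"older's inequality give
$$1\le\sum_{J\supseteq I}d_J+\sum_{J\subsetneq I}d_J\frac{|J|}{|I|}\le\|d\|_{1+q}\Big(n+1+\sum_{j\ge1}2^{-j/q}\Big)^{q/(1+q)} ,$$
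which is (b).
\end{proof}

Fix a closed set $E\subset\T$ and put
$$\gamma_I=\inf\Big\{\sum_{J\subseteq I}d_J^2:\ d\ge0,\ \sum_{x\in J\subseteq I}d_J\ge1\text{ for all }x\in E\cap I\Big\}.$$
This is $\Caap_2$ of the blow-up of $E\cap I$. The blow-up becomes closed after adding one point, which changes neither capacity. Thus
$$\gamma_I\asymp c_E(I).$$
The choice $d_J=|J|/(2|I|)$ shows that $\gamma_I\le1/2$. A family with $d_I=a\in[0,1)$ competes for $\gamma_I$ exactly when its restrictions below $I'$ and $I''$, divided by $1-a$, compete for $\gamma_{I'}$ and $\gamma_{I''}$. This gives the usual recursion (see \cite[Section 5]{ARSW}): with $S=\gamma_{I'}+\gamma_{I''}$,
\begin{equation}\label{rec}
\gamma_I=\min_a\big(a^2+(1-a)^2S\big)=\frac S{1+S},
\end{equation}
and the minimum is attained only at $a=\gamma_I$. Since $S=\gamma_I/(1-\gamma_I)$, we get
\begin{equation}\label{flow}
\gamma_I+\gamma_I^2\le\gamma_{I'}+\gamma_{I''}\le\gamma_I+2\gamma_I^2\le2\gamma_I .
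\end{equation}

The first inequality in \eqref{flow} yields a Hardy inequality, by the classical summation by parts argument.

\begin{lem}\label{hardy}
Let $v:\cI\to[0,\infty)$ satisfy $v(I_n(x))\to0$ for every $x\in E$. Put $\Delta_J=|v(J)-v(J^-)|$ and $a=\sum_{J\ne\T}\Delta_J^2$. Then
$$\sup_I\gamma_Iv(I)^2\le a\qquad\text{and}\qquad\sum_I\gamma_I^2v(I)^2\le18a .$$
\end{lem}

\begin{proof}
For $x\in E\cap I$ we have $\sum_{x\in J\subsetneq I}\Delta_J\ge v(I)$. Hence $\gamma_Iv(I)^2\le\sum_{J\subsetneq I}\Delta_J^2$, and so $X_n:=\sum_{I\in\cI_n}\gamma_Iv(I)^2\le a$. This proves the first inequality.

Let $Y_n=\sum_{I\in\cI_n}\gamma_I^2v(I)^2$. We use \eqref{flow} and the inequality $v(J^-)^2\le v(J)^2+2v(J^-)\Delta_J$. With all sums taken over $J\in\cI_{n+1}$,
\begin{align*}
X_n+Y_n\le\sum\gamma_Jv(J^-)^2&\le X_{n+1}+\frac18\sum\gamma_J^2v(J^-)^2+8\sum\Delta_J^2\\
&\le X_{n+1}+\frac12Y_n+8\sum\Delta_J^2 .
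\end{align*}
Therefore $\sum_{n\le N}Y_n\le2X_{N+1}+16a\le18a$.
\end{proof}

The series $\sum_{I\ni x}\gamma_I$ is a Wiener series; see \cite{CL} for Wiener's test on trees. It may converge at some points of $E$, for instance at isolated points. The next lemma repairs this. It is a form of the Kellogg property, and its proof uses an argument of Fuglede \cite{F}.

\begin{lem}\label{irr}
There is a nonnegative $\sigma\in\ell^2(\cI)$, vanishing on the arcs disjoint from $E$, such that $\sigma_{I'}+\sigma_{I''}\le\sigma_I$ for all $I$ and
$$\sum_{I\ni x}(\gamma_I+\sigma_I)=\infty\qquad\text{for every }x\in E.$$
\end{lem}

\begin{proof}
Let $(d^k)$ be a minimizing sequence for $\gamma_\T$. By convexity it converges in $\ell^2$ to some $d^*$, and we may assume that $\|d^k-d^*\|_2\le2^{-k}$. By \eqref{rec}, $d^k_\T\to\gamma_\T$, and the restrictions of $d^k/(1-d^k_\T)$ are minimizing for the two children of $\T$. By induction, $d^*_I=\gamma_I\prod_{J\supsetneq I}(1-\gamma_J)$.

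Put $f=\sum_k|d^k-d^*|\in\ell^2$. If $x\in E$ and $\sum_{I\ni x}\gamma_I<\infty$, then
$$\sum_{I\ni x}d^*_I=1-\prod_{I\ni x}(1-\gamma_I)<1\le\sum_{I\ni x}d^k_I\qquad\text{for all }k,$$
and so $\sum_{I\ni x}f_I=\infty$.

Let $\sigma$ be the element of least norm in the closed convex set of real $\ell^2$ families satisfying $\sum_{J\supseteq I}\sigma_J\ge\sum_{J\supseteq I}f_J$ for all $I$. Let $(e_I)$ be the standard basis. The convex set is stable under adding positive multiples of $e_I$ and of $e_I-e_{I'}-e_{I''}$. Minimality therefore gives $\sigma_I\ge0$ and $\sigma_I\ge\sigma_{I'}+\sigma_{I''}$. Finally, replace $\sigma_I$ by $0$ when $I\cap E=\emptyset$. This preserves both inequalities and the sums at points of $E$.
\end{proof}

\section{Schatten class membership}

Let $\rho$ be the hyperbolic distance, with $\rho(0,r)=\log\frac{1+r}{1-r}$. Put
$$d\lambda(z)=\frac{dA(z)}{(1-|z|^2)^2},\qquad\varphi^\#(z)=\frac{(1-|z|^2)|\varphi'(z)|}{1-|\varphi(z)|^2},$$
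and
\begin{equation}\label{ber}
B_\varphi(w)=\int_\D\frac{(1-|w|^2)^2|\varphi'(z)|^2}{|1-\overline w\varphi(z)|^4}\,dA(z)\asymp\int_\D e^{-2\rho(w,\varphi(z))}\varphi^\#(z)^2\,d\lambda(z).
\end{equation}
We use two known criteria for a self-map $\varphi\in\cD$. First, $C_\varphi$ is compact if and only if $B_\varphi(w)\to0$ as $|w|\to1$ \cite[Theorem 2.2]{EKSY}. Second, for $1\le q<\infty$, $C_\varphi\in\cS_{2q}$ if and only if $B_\varphi\in L^q(d\lambda)$. The latter follows from Luecking's theorem \cite{L,Z} and is stated in \cite[Corollary 2.3]{BEKM}.

By Lemma \ref{comp}(a), the case $p=2$ of part (b) below contains \eqref{old}. The proof of (b) follows the truncation scheme of Maz'ya's strong capacitary inequalities.

\begin{thm}\label{nec}
Let $2\le p\le\infty$ and suppose that $C_\varphi\in\cS_p$.
\begin{enumerate}
\item[(a)] For every closed set $E\subset E_\varphi(1)$, we have $(c_E(I))_{I\in\cI}\in\ell^{1+p/2}$.
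\item[(b)] If $p<\infty$, then
\begin{equation}\label{level}
\int_0^1\frac{\Caap_{1+p/2}(E_\varphi(s))}{1-s}\Big(\log\frac1{1-s}\Big)^{p/2}ds<\infty .
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Let $z_I=(1-|I|)\zeta_y$, where $y$ is the midpoint of $I$. There is an absolute constant $R$ such that $\rho(z_I,z_{I^-})\le R$ and $\rho(z_I,(1-|I|)\zeta_x)\le R$ for $x\in I$. By the Schwarz--Pick lemma,
\begin{equation}\label{escape}
\liminf_{n\to\infty}\rho\big(0,\varphi(z_{I_n(x)})\big)\ge\log\frac1{1-s}-R,\qquad x\in E_\varphi(s).
\end{equation}
The function $|\varphi'|^2/(1-|\varphi|^2)^2=\sum_{n\ge1}|(\varphi^n)'|^2/n$ is subharmonic. The mean value inequality at the points of the geodesic from $z_{I^-}$ to $z_I$ gives
\begin{equation}\label{step}
\rho(\varphi(z_I),\varphi(z_{I^-}))^2\lesssim\int_{\rho(z,z_I)<R+1}\varphi^\#(z)^2\,d\lambda(z).
\end{equation}
The discs of integration have bounded overlap.

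Let $(w_j)$ be a maximal family in $\D$ with mutual hyperbolic distances at least $1$. Put
$$v_j(I)=\min\big\{1,\big(2-\rho(\varphi(z_I),w_j)\big)^+\big\},$$
and let $\Delta_{j,I}=|v_j(I)-v_j(I^-)|$, $\Delta_{j,\T}=0$ and $a_j=\sum_I\Delta_{j,I}^2$. We have $\Delta_{j,I}\le\rho(\varphi(z_I),\varphi(z_{I^-}))$, and $\Delta_{j,I}=0$ unless $\rho(\varphi(z_I),w_j)\le R+2$. By \eqref{step} and \eqref{ber},
$$a_j\lesssim\int_{\rho(\varphi(z),w_j)\le2R+3}(\varphi^\#)^2\,d\lambda\lesssim B_\varphi(w)\qquad\text{whenever }\rho(w,w_j)<\tfrac12 .$$
The discs $\rho(w,w_j)<1/2$ are disjoint and have the same $\lambda$-measure. Hence $(a_j)\in\ell^q$.

(a) By \eqref{escape}, Lemma \ref{hardy} applies to each $v_j$. The families $\mathcal G_j=\{I:v_j(I)=1\}$ cover $\cI$, and
$$\sup_{I\in\mathcal G_j}\gamma_I\le a_j,\qquad\sum_{I\in\mathcal G_j}\gamma_I^2\le18a_j .$$
If $q<\infty$, it follows that $\sum_I\gamma_I^{1+q}\le18\sum_ja_j^q<\infty$. If $q=\infty$ and $\varepsilon>0$, only finitely many $\mathcal G_j$ contain an arc with $\gamma_I>\varepsilon$, and each contains finitely many such arcs. So $\gamma_I\to0$.

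(b) Let $D_{j,I}=\Delta_{j,I}$ if $\Delta_{j,I}\le2a_j$, and $D_{j,I}=0$ otherwise. By the definition of $a_j$,
\begin{equation}\label{trunc}
\sum_ID_{j,I}^{1+q}\le2^{q-1}a_j^q,\qquad\sum_I(\Delta_{j,I}-D_{j,I})\le\frac12 .
\end{equation}
Let $k$ be large, $s_k=1-\exp(-2^{k+1})$ and $N_k=\{j:2^{k-1}\le\rho(0,w_j)<2^k\}$. Take $x\in E_\varphi(s_k)$. The sequence $\varphi(z_{I_n(x)})$ starts at $\varphi(0)$ and has steps of hyperbolic length at most $R$. By \eqref{escape}, its distance from $0$ eventually exceeds $2^k+2$. So there are at least $c2^k$ indices $j\in N_k$ for which $v_j(I_n(x))$ takes both values $1$ and $0$, where $c>0$ is absolute. For each of them, $\sum_{I\ni x}D_{j,I}\ge1/2$ by \eqref{trunc}.

Thus $d_I=2c^{-1}2^{-k}\sum_{j\in N_k}D_{j,I}$ is admissible for $E_\varphi(s_k)$. The number of nonzero terms in this sum is bounded independently of $I$, so
$$2^{k(1+q)}\Caap_{1+q}(E_\varphi(s_k))\lesssim\sum_{j\in N_k}a_j^q .$$
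The right side is summable in $k$. The integral in \eqref{level} equals
$$\int_0^\infty\Caap_{1+q}\big(E_\varphi(1-e^{-t})\big)\,t^q\,dt,$$
and the capacity here is at most $1$ and nonincreasing in $t$. This proves (b).
\end{proof}

\section{Optimality}

The symbols of \cite[Theorem 3.6]{EKSY} and \cite{LLQR1} with a prescribed contact set send that set to a single point. If $C_\varphi$ is bounded, this forces the set to have capacity zero \cite[Theorem 2.1]{LLQR1}. The image of our symbol must therefore branch. We place a tree in $\D$, share the Dirichlet integral evenly among its branches, and define $\varphi$ as a holomorphic weighted average of points of the tree.

\begin{lem}\label{cons}
Let $E\subset\T$ be closed and nonempty, and let $1\le q\le\infty$. Let $b\in\ell^{1+q}(\cI)$ be nonnegative and satisfy
\begin{enumerate}
\item[(i)] $b_{I'}+b_{I''}\le b_I(1+2b_I)$ for all $I$;
\item[(ii)] $b_I=0$ if $I\cap E=\emptyset$, and $\sum_{I\ni x}b_I=\infty$ for every $x\in E$.
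\end{enumerate}
Then there is $\varphi\in A(\D)\cap\cD$ with $\varphi(\D)\subset\D$, $E_\varphi(1)=E$, $C_\varphi\in\cS_{2q}$ and
\begin{equation}\label{lower}
\log\frac1{1-|\varphi(\zeta_x)|}\ge\sum_{I\ni x}b_I-C\qquad\text{for all }x.
\end{equation}
\end{lem}

\begin{proof}
Fix an integer $M\ge3$, so large that $e^4M^{1/q-1}\le1/2$ if $q>1$. The points
$$\omega_{k,l}=(1-M^{-k})\exp(2\pi il/M^k),\qquad k\ge0,\quad0\le l<M^k,$$
are uniformly separated for $\rho$. There is $L=L(M)\ge1$ with $\rho(\omega_{k,l},\omega_{k+1,Ml+\nu})\le L$ for $0\le\nu<M$. Put
$$K=K_0L,\qquad\delta=10^{-3}/K,$$
where $K_0\ge2$ is an absolute constant to be fixed in Step 5.

\medskip\noindent\emph{Step 1: normalization.}
Since $b_I\to0$, condition (i) shows that the sum of $b$ over the arcs lying $j$ generations below any given arc is at most $C2^{j/8}$. Choose a large $n_0$. For $1\le j\le n_0$ and $I\in\cI_{n_0-j}$, replace $b_I$ by
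$$2^{-j/4}\sum_{J\in\cI_{n_0},\,J\subset I}b_J .$$
This is at most $\min\{C2^{-j/8},2^j\max_{\cI_{n_0}}b\}$, which tends to $0$ uniformly in $j$ as $n_0\to\infty$. So we may assume that
\begin{equation}\label{norm}
b_I\le\delta,\qquad b_{I'}+b_{I''}\le2^{1/4}b_I\qquad(I\in\cI),
\end{equation}
that (ii) holds, and that (i) holds from generation $n_0$ on. The change only affects the constant in \eqref{lower}.

\medskip\noindent\emph{Step 2: a height function.}
Let $\psi_J(x)=\min\{1,(2-\dist(x,J)/|J|)^+\}$, so that $\psi_J=1$ on $3J$. Put
$$\beta_n=\sum_{J\in\cI_n}b_J\psi_J,\qquad u_n=\sum_{m=0}^n\beta_m,\qquad u=\lim_nu_n,\qquad u_{-1}=0 .$$
By (ii), $u=\infty$ exactly on $E$. At each point at most five terms of $\beta_n$ are nonzero, so
\begin{equation}\label{lip}
0\le\beta_n\le5\delta,\qquad|u_n(x)-u_n(y)|\le10\delta\,2^n|x-y| .
\end{equation}
For $J\in\cI_n$ let $t_J=\inf_Ju_n$ and $\tau_J=t_J-t_{J^-}$, with $t_{\T^-}=0$. Then
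$$b_J\le\tau_J\le15\delta .$$
Let $J^{(j)}$ be the arc $j$ generations above $J$. Let $b^*(I)$ be the sum of $b$ over the arcs of the generation of $I$ at distance less than $2|I|$ from $I$. We have
$$\tau_J\le\sup_J\beta_n+\operatorname*{osc}_{J^-}u_{n-1}\le2\sum_{j=0}^n2^{-j}b^*(J^{(j)}).$$
Each arc is $J^{(j)}$ for exactly $2^j$ arcs $J$. So, for $q<\infty$,
\begin{equation}\label{tau}
\|\tau\|_{1+q}\lesssim\sum_{j\ge0}2^{-j}2^{j/(1+q)}\|b\|_{1+q}<\infty .
\end{equation}
For $I\in\cI_n$, \eqref{norm} gives
$$\frac1{|I|}\int_I(u-u_n)\,dx\le5\sum_{j\ge1}2^{-j}\sum_{J\in\cI_{n+j},\,J\subset3I}b_J\le15\delta\sum_{j\ge1}2^{-3j/4}<25\delta .$$
We can therefore fix, for every $I$, a point
\begin{equation}\label{good}
x_I\in I\qquad\text{with}\qquad u(x_I)\le t_I+35\delta\le t_{I^-}+1 .
\end{equation}

\medskip\noindent\emph{Step 3: stopping arcs.}
For $s\ge0$ let
$$\cF_s=\{J:\ J\cap E\ne\emptyset,\ t_{J^-}\le s<t_J\}.$$
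By Dini's theorem, $u_n\to\infty$ uniformly on $E$. So, by \eqref{lip}, only finitely many arcs meeting $E$ have $t_J\le s$, and $\cF_s$ is a finite family of disjoint arcs. Every $J$ meeting $E$ with $t_J>s$ lies in an arc of $\cF_s$. Fix an integer $k_0\ge1$ such that $t_J\le k_0$ for all arcs of generation less than $n_0$.

Let $k_0\le s\le s'\le s+1$ and $I\in\cF_s$. Put $\theta_J=b_J\exp(-2t_{J^-})$. By (i) and $b_J\le\tau_J$, we have $\theta_{J'}+\theta_{J''}\le\theta_J$ for $J\subseteq I$. So the sum of $\theta$ over finitely many disjoint subarcs of $I$ is at most $\theta_I$. As $t_{I^-}\ge s-1$, we obtain
\begin{equation}\label{growth}
\sum_{J\in\cF_{s'},\,J\subseteq I}b_J\le e^4b_I .
\end{equation}
An arc $J$ meeting $E$ belongs to $\cF_{s'}$ for $s'$ in an interval of length $\tau_J\ge b_J$. Integrating \eqref{growth} in $s'$ gives
\begin{equation}\label{energy}
\sum_{J\subseteq I,\ t_J\le s+1}b_J^2\le b_I^2+e^4b_I\lesssim b_I .
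\end{equation}

Let $\kappa_k$ be the $\ell^q$ norm of $(b_I)_{I\in\cF_k}$. We claim that $(\kappa_k)\in\ell^q$. For $q=\infty$ this holds because the least generation in $\cF_k$ tends to infinity. For $q<\infty$, \eqref{growth} gives $\kappa_k^q\le e^{4q}\sum_{J\in\cF_s}b_J^q$ for $k>k_0$ and $k-1\le s\le k$. Hence
$$\sum_{k>k_0}\kappa_k^q\le e^{4q}\int_{k_0}^\infty\sum_{J\in\cF_s}b_J^q\,ds\le e^{4q}\sum_Jb_J^q\tau_J,$$
which is finite by \eqref{tau} and H\"older's inequality.

\medskip\noindent\emph{Step 4: choice of branches.}
Cut the circle at $x_\T$ and let $P_{0,0}=[x_\T,x_\T+1)$. We construct partitions $\cP_k=\{P_{k,l}\}_{0\le l<M^k}$ of $P_{0,0}$ into half-open intervals, some possibly empty, such that $P_{k-1,l}=\bigcup_{0\le\nu<M}P_{k,Ml+\nu}$ and
\begin{equation}\label{ends}
u\le k+1\quad\text{at the endpoints of the nonempty members of }\cP_k .
\end{equation}
For $k=0$, \eqref{ends} follows from \eqref{good}.

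Suppose that $\cP_{k-1}$ is given. Since $u>k$ on the arcs of $\cF_k$, each of them lies in one member of $\cP_{k-1}$. List those lying in $P_{k-1,l}$ from left to right, and let $\Sigma$ be the sum of their weights $b_I$. For $1\le\nu<M$, take the first arc $I$ at which the partial sum of the weights reaches $\nu\Sigma/M$, and cut $P_{k-1,l}$ at $x_I$. If the list is empty, keep $P_{k-1,l}$ whole and add $M-1$ empty pieces. This defines $\cP_k$, and \eqref{ends} follows from \eqref{good}.

Put
$$\mu_{k,l}=\sum\{b_I:\ I\in\cF_k,\ I\cap P_{k,l}\ne\emptyset\},\qquad\mu_k=(\mu_{k,l})_l .$$
Apart from at most two arcs containing its endpoints, a new piece meets arcs of total weight at most $\Sigma/M$. For $k>k_0$ we have $\Sigma\le e^4\mu_{k-1,l}$ by \eqref{growth}. Thus
$$\mu_{k,Ml+\nu}\le\frac{e^4}M\,\mu_{k-1,l}+2\max\{b_I:\ I\in\cF_k,\ I\subset P_{k-1,l}\}.$$
For $q>1$, the choice of $M$ gives $\|\mu_k\|_q\le\frac12\|\mu_{k-1}\|_q+2M\kappa_k$. For $q=1$ we have $\|\mu_k\|_1\le M\kappa_k$, since an arc of $\cF_k$ meets at most $M$ members of $\cP_k$. In both cases Step 3 yields
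\begin{equation}\label{mass}
(\mu_{k,l})_{k>k_0,\ 0\le l<M^k}\in\ell^q .
\end{equation}

For each $x$ define a path $\Gamma_x:[0,\infty)\to\D$ as follows. It equals $0$ on $[0,3]$, and $\Gamma_x(k+3)=\omega_{k,l}$ if $x\in P_{k,l}$. Between consecutive integers it follows a geodesic at constant speed. Then $\Gamma_x$ is $L$-Lipschitz for $\rho$, and $1-|\Gamma_x(t)|\asymp M^{-t}$ with constants depending on $M$.

Suppose that $|x-y|\le3\cdot2^{-m}$ and $t=u_m(x)$. We claim that $\Gamma_x(t)=\Gamma_y(t)$. This is clear if $t\le3$. Otherwise let $k+2<t\le k+3$. On the shorter closed arc joining $x$ and $y$ we have $u\ge t-30\delta>k+1$. By \eqref{ends}, $x$ and $y$ lie in the same member of $\cP_k$, and the claim follows.

Now put $\xi_J=\Gamma_{x_J}(t_J)$. By the claim, if $m\le n$ and $|x-x_J|\le3\cdot2^{-m}$, then
\begin{equation}\label{target}
\rho\big(\xi_J,\Gamma_x(u_n(x))\big)\le L|t_J-u_m(x)|+L\big(u_n(x)-u_m(x)\big).
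\end{equation}

\medskip\noindent\emph{Step 5: the symbol.}
In this step all implied constants are absolute. Let
$$H_J(z)=\Big(\frac{|J|}{1+|J|-z\overline{\zeta_{x_J}}}\Big)^{1/2},$$
and define $\varphi=\Phi/\Psi$, where
$$\Phi=K\sum_Jb_Je^{Kt_J}\xi_JH_J,\qquad\Psi=1+K\sum_Jb_Je^{Kt_J}H_J .$$
For $z=r\zeta_x\in\overline\D$ we have $|\arg H_J(z)|\le\pi/4$ and
\begin{equation}\label{ker}
\big|1+|J|-z\overline{\zeta_{x_J}}\big|\asymp|J|+(1-r)+|x-x_J| .
\end{equation}
By (ii), \eqref{norm} and \eqref{lip}, the moduli of the terms of generation $n$ in either series have sum
$$\lesssim2^{n/4}e^{5K\delta(n+1)}2^{-n/2}\dist(z,E)^{-1/2}.$$
So both series converge uniformly on compact subsets of $\overline\D\setminus E$. Since $\Re\Psi\ge1$, the function $\varphi$ is holomorphic in $\D$ and continuous on $\overline\D\setminus E$.

Fix $z=r\zeta_x\in\D$ and define $n$ by $2^{-n-1}<1-r\le2^{-n}$. Write $\beta_m,u_m$ for $\beta_m(x),u_m(x)$, and put
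$$g=\Gamma_x(u_n),\qquad\alpha_m=u_n-u_m .$$
We show that $\varphi(z)$ is close to $g$. If $m\le n$, $J\in\cI_m$ and $\psi_J(x)>0$, then $\Re H_J(z)\gtrsim1$ and $|t_J-u_m|\le30\delta$. All terms of $\Psi$ have nonnegative real part, so
\begin{equation}\label{den}
|\Psi(z)|\gtrsim1+K\sum_{m\le n}\beta_me^{Ku_m}\ge1+\sum_{m\le n}\big(e^{Ku_m}-e^{Ku_{m-1}}\big)=e^{Ku_n}.
\end{equation}

Given $J\in\cI_N$, let $m$ be the largest integer in $[0,\min(n,N)]$ with $J\subset3I_m(x)$, and let $j=N-m$. We say that $J$ has type $(m,j)$. Either $m=n$, or $m=N$, or $J$ is disjoint from $3I_{m+1}(x)$. In each case the right side of \eqref{ker} is at least $2^{-m-1}$. By this, \eqref{norm} and \eqref{lip}, the arcs of type $(m,j)$ satisfy
\begin{equation}\label{type}
\begin{gathered}
|H_J(z)|\lesssim2^{-j/2},\qquad|H_J'(z)|\lesssim2^m2^{-j/2},\\
\sum_{J\text{ of type }(m,j)}b_J\le2^{j/4}\beta_m,\qquad|t_J-u_m|\le\varepsilon_j:=20\delta(1+j).
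\end{gathered}
\end{equation}

For $w\in\D$ one has $|w-g|\le(1-|g|)(e^{\rho(w,g)}-1)$. Since $K\ge2L$, convexity gives $e^{Lt}-1\le(2L/K)e^{Kt/2}$ for $t\ge0$. Hence \eqref{target} and $\rho(0,g)\le Lu_n$ imply
\begin{equation}\label{close}
\frac{|\xi_J-g|}{1-|g|}\le\frac{2L}Ke^{K(\alpha_m+\varepsilon_j)/2},\qquad\frac{|g|}{1-|g|}\le\frac{2L}Ke^{Ku_n/2}.
\end{equation}
Insert \eqref{den}, \eqref{type} and \eqref{close} in the identity
$$(\varphi-g)\Psi=-g+K\sum_Jb_Je^{Kt_J}(\xi_J-g)H_J .$$
We get
$$\frac{|\varphi(z)-g|}{1-|g|}\lesssim\frac LK\Big(1+K\sum_{m\le n}\beta_me^{-K\alpha_m/2}\sum_{j\ge0}2^{-j/4}e^{3K\varepsilon_j/2}\Big).$$
The series in $j$ is a finite absolute constant, because $3K\varepsilon_j/2=0.03(1+j)$. Also $\beta_m=\alpha_{m-1}-\alpha_m\le5\delta$, so
$$K\sum_{m\le n}\beta_me^{-K\alpha_m/2}\le e^{5K\delta/2}K\int_0^\infty e^{-Kt/2}\,dt\le3 .$$
Thus $|\varphi(z)-g|\lesssim(1-|g|)/K_0$. We now fix $K_0$ so that
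\begin{equation}\label{near}
|\varphi(z)-g|\le\tfrac12(1-|g|).
\end{equation}
It follows that $\varphi(z)\in\D$, that $1-|\varphi(z)|\asymp1-|g|$ and that $\rho(\varphi(z),g)\le2$.

Next, $\varphi'\Psi=K\sum_Jb_Je^{Kt_J}(\xi_J-\varphi)H_J'$. By \eqref{close} and \eqref{near},
$$|\xi_J-\varphi(z)|\le2(1-|g|)e^{K(\alpha_m+\varepsilon_j)/2}.$$
The same computation, with the bound for $H_J'$ in \eqref{type}, gives
\begin{equation}\label{der}
\varphi^\#(z)\lesssim K\sum_{m\le n}2^{m-n}\beta_m(x).
\end{equation}

\medskip\noindent\emph{Step 6: boundary values.}
From now on constants may depend on all the data. If $x\notin E$, letting $r\to1$ in \eqref{near} gives $1-|\varphi(\zeta_x)|\asymp M^{-u(x)}>0$. Since $M\ge3$ and $u(x)\ge\sum_{I\ni x}b_I$, this proves \eqref{lower} off $E$.

Let $y\in E$ and $k\ge0$. By \eqref{ends}, $y$ is interior to some $P_{k,l}$. If $z=r\zeta_x\in\D$ is close enough to $\zeta_y$, then $x\in P_{k,l}$ and $u_n(x)\ge k+3$. So $g$ lies on $\Gamma_x([k+3,\infty))$, a path which starts at $\omega_{k,l}$ and has Euclidean length $O(M^{-k})$. By \eqref{near}, $|\varphi(z)-\omega_{k,l}|\lesssim M^{-k}$. As $k$ is arbitrary, $\varphi$ has a limit of modulus $1$ at $\zeta_y$. Hence $\varphi\in A(\D)$ and $E_\varphi(1)=E$.

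\medskip\noindent\emph{Step 7: the operator.}
By \eqref{der} and the Cauchy--Schwarz inequality,
$$\varphi^\#(z)^2\lesssim\sum_{m\le n}2^{-3(n-m)/2}\sum_{J\in\cI_m,\ \psi_J(x)>0}b_J^2 .$$
Fix $J\in\cI_m$ and $j\ge0$. The set of $z$ with $n=m+j$ and $\psi_J(x)>0$ has $\lambda$-measure $O(2^j)$. On this set, \eqref{target} and \eqref{near} give
$$\rho(\varphi(z),\xi_J)\le2+L(30\delta+5j\delta)\le3+j/100 .$$
Since $\sum_j2^{-j/2}e^{j/50}<\infty$, we deduce from \eqref{ber} that
$$B_\varphi(w)\lesssim\sum_Jb_J^2e^{-2\rho(w,\xi_J)} .$$

All but finitely many $J$ with $b_J>0$ satisfy $k<t_J\le k+1$ for some integer $k>k_0$. Assign such a $J$ to the pair $(k,l)$ for which $x_J\in P_{k,l}$. Then $\rho(\xi_J,\omega_{k,l})\le3L$, and $J$ lies in an arc of $\cF_k$ meeting $P_{k,l}$. By \eqref{energy}, the sum of $b_J^2$ over the arcs assigned to $(k,l)$ is $O(\mu_{k,l})$. Therefore
\begin{equation}\label{final}
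B_\varphi(w)\lesssim e^{-2\rho(w,0)}+\sum_{k>k_0}\sum_l\mu_{k,l}\,e^{-2\rho(w,\omega_{k,l})} .
\end{equation}

The integral $\int_\D e^{-2\rho(w,\omega)}d\lambda(w)$ is finite and independent of $\omega$. Since the $\omega_{k,l}$ are separated, it follows that $\sum_{k,l}e^{-2\rho(w,\omega_{k,l})}$ is bounded in $w$. By \eqref{mass} and \eqref{final}, $B_\varphi$ is bounded, and taking $w=0$ shows that $\varphi\in\cD$. If $q<\infty$, H\"older's inequality gives
$$\int_\D B_\varphi^q\,d\lambda\lesssim1+\sum_{k>k_0}\sum_l\mu_{k,l}^q<\infty .$$
If $q=\infty$, then $\mu_{k,l}\to0$, and \eqref{final} gives $B_\varphi(w)\to0$ as $|w|\to1$. In both cases $C_\varphi\in\cS_{2q}$.
\end{proof}

We can now show that neither part of Theorem \ref{nec} can be improved. The case $p=2$ corresponds to \cite[Theorem 3.6]{EKSY}.

\begin{thm}\label{suf}
Let $2\le p\le\infty$, and let $E\subset\T$ be a nonempty closed set with $(c_E(I))_{I\in\cI}\in\ell^{1+p/2}$. Let $h:[1,\infty)\to[1,\infty)$ be measurable, with $h(t)\to\infty$ as $t\to\infty$. Then there is a self-map $\varphi\in A(\D)\cap\cD$ of $\D$ such that
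\begin{enumerate}
\item $E_\varphi(1)=E$;
\item $C_\varphi\in\cS_p$;
\item if $p<\infty$, then
$$\int_0^1\frac{\Caap_{1+p/2}(E_\varphi(s))}{1-s}\Big(\log\frac1{1-s}\Big)^{p/2}h\Big(\frac1{1-s}\Big)\,ds=\infty .$$
\end{enumerate}
\end{thm}

\begin{proof}
If $q=\infty$, put $\eta=0$. If $q<\infty$, choose numbers $T_\nu\ge\nu$, $\nu\ge1$, with $h(e^t)\ge2^\nu$ for $t\ge T_\nu$. Let $n_\nu$ be the least positive integer with $n_\nu^q\ge2^\nu T_\nu^{1+q}$. Fix $y\in E$. Put
$$\eta_I=\sum_{\nu:\ n_\nu>n}\frac{3T_\nu}{n_\nu}\quad\text{if }I=I_n(y),\qquad\eta_I=0\quad\text{if }y\notin I .$$
Then $\eta_{I'}+\eta_{I''}\le\eta_I$ and
$$\|\eta\|_{1+q}\le3\sum_\nu T_\nu n_\nu^{-q/(1+q)}\le3\sum_\nu2^{-\nu/(1+q)}<\infty .$$

Let $\sigma$ be given by Lemma \ref{irr}. The family $b=\gamma+\sigma+\eta$ lies in $\ell^{1+q}$, and by \eqref{flow} it satisfies the hypotheses of Lemma \ref{cons}. The resulting $\varphi$ has properties (1) and (2).

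Let $q<\infty$. On $I_{n_\nu}(y)$ we have $\sum_{I\ni x}b_I\ge3T_\nu$. By \eqref{lower}, for large $\nu$ this arc lies in $E_\varphi(1-e^{-t})$ for all $t\le2T_\nu$. Lemma \ref{comp}(b) gives
$$\int_{T_\nu}^{2T_\nu}\Caap_{1+q}\big(E_\varphi(1-e^{-t})\big)\,t^qh(e^t)\,dt\gtrsim n_\nu^{-q}\,T_\nu^{1+q}\,2^\nu\gtrsim1 .$$
Since $T_\nu\to\infty$, the integral in (3) diverges.
\end{proof}

Theorems \ref{nec}(a) and \ref{suf} give the characterization announced in the introduction. The empty set is realized by a constant symbol.

\begin{cor}\label{main}
Let $2\le p\le\infty$ and let $E\subset\T$ be closed. The following are equivalent.
\begin{enumerate}
\item[(a)] $E\subset E_\varphi(1)$ for some self-map $\varphi$ of $\D$ with $C_\varphi\in\cS_p$.
\item[(b)] $E=E_\varphi(1)$ for some self-map $\varphi\in A(\D)$ with $C_\varphi\in\cS_p$.
\item[(c)] $\sum_Ic_E(I)^{1+p/2}<\infty$ if $p<\infty$, and $\lim_{|I|\to0}c_E(I)=0$ if $p=\infty$.
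\end{enumerate}
\end{cor}

\begin{rem}
1. For $p=2$, condition (c) means that $\caap(E)=0$, in agreement with \cite{GG,EKSY}. Indeed, if $\gamma\in\ell^2$, then $\varepsilon(\gamma+\sigma)$ is admissible for $E$ for every $\varepsilon>0$, so $\caap(E)=0$. Conversely, if $\gamma_\T=0$, then every $\gamma_I$ vanishes by \eqref{flow}.

\medskip
2. The condition is easy to test on Cantor sets. Take integers $l_k\ge2$, put $n_1=1$ and $n_{k+1}=n_k+l_k$, and let
$$E=\Big\{\sum_{k\ge1}\epsilon_k2^{-n_k}:\ \epsilon_k\in\{0,1\}\Big\}.$$
For $n_k\le n<n_{k+1}$, exactly $2^k$ arcs $I\in\cI_n$ meet $E$. By symmetry and convexity, $\gamma_I$ can be computed with weights that depend only on the generation, on the arcs meeting $E$. This gives
$$\frac1{\gamma_I}=n_{k+1}-n+\sum_{j\ge1}2^{-j}l_{k+j}.$$
In each of the following cases $\caap(E)>0$.
\begin{itemize}
\item If $l_k=\lceil2^{\alpha k}\rceil$ with $0<\alpha<1$, then $\gamma_I\asymp2^{-\alpha k}$. So $E$ is a contact set for $\cS_p$ exactly when $p>2/\alpha$.
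\item If $l_k=1+\lceil2^k/k^2\rceil$, then $\gamma_I\asymp k2^{-k}$. So $E$ is a contact set for $\cS_p$ for each $p>2$.
\item If $l_k=k+1$, then $\gamma_I\asymp1/k$. So $E$ is a contact set for a compact operator, but for no $\cS_p$ with $p<\infty$.
\end{itemize}
Thus the family of closed contact sets, which is the same for all $0<p\le2$, increases strictly with $p$ on $[2,\infty]$.

\medskip
3. For $2<p\le\infty$, the closed contact sets are not the closed null sets of any countably subadditive set function. In particular, no capacity or Hausdorff measure describes them in this way. To see this, let $E_0\subset[0,1)$ be the second set above, and let
$$E=\{0\}\cup\bigcup_{n\ge1}2^{-n}(1+E_0).$$
The set $E$ is closed, and each set in the union satisfies (c). But $c_E([2^{-n},2^{1-n}))=\caap(E_0)>0$ for every $n$. So $E$ is not contained in the contact set of any symbol of a compact composition operator on $\cD$.
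\end{rem}

\end{document}
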